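\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}

\def\kk{\pmb k}
\def\m{\mathfrak m}
\def\HS{\operatorname{HS}}
\def\HH{\operatorname{H}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\coker{\operatorname{coker}}
\def\im{\operatorname{im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{data}[theorem]{Data}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title[Transcendental Poincar\'e series over generic algebras]{Transcendental Poincar\'e series over generic compressed Artinian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

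\subjclass[2020]{13D02, 13D07, 13E10, 16S37}
\keywords{compressed ring, general quadrics, generic algebra, Koszul algebra, linear complex, Poincar\'e series.}

\begin{abstract}
Let $R$ be a general standard-graded algebra with Hilbert series $1+ez+rz^2$ over an algebraically closed field. For $r<e$, all finitely generated $R$-modules are known to have rational Poincar\'e series. We prove that, for $e\le r\le 2e-4$, some finitely generated $R$-module has a transcendental Poincar\'e series. In fact, the Hilbert series of every finitely presented graded associative algebra generated in degree one can be recovered from Poincar\'e series of $R$-modules. The same conclusions hold for a range of general compressed algebras of top socle degree three.
\end{abstract}

\maketitle

\section{Introduction.}

The Betti numbers of a finitely generated module $M$ over a local ring $(R,\m,\kk)$ are recorded by the Poincar\'e series
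$$P^R_M(z)=\sum_{i=0}^\infty \dim_{\kk}\Tor_i^R(M,\kk)\,z^i.$$
Anick \cite{An} showed that $P^R_{\kk}(z)$ can be transcendental over $\mathbb Q(z)$. Jacobsson \cite{J} found a ring over which the residue field has a rational Poincar\'e series and another module does not. Following Roos \cite{Ro}, one says that $R$ is {\it good} when the series $P_M^R(z)$ are all rational and have a common denominator. Roos showed that the Koszul algebra
\begin{equation*}\tag{$*$}
\kk[x_1,x_2,y_1,y_2]/\big((x_1,x_2)^2+(y_1,y_2)^2\big)
\end{equation*}
is not good.

These rings have very special equations. Peeva asked whether irrationality is confined to special examples, or whether it also occurs generically; see \cite{MP}. Once the embedding dimension and the socle polynomial are fixed, a general graded Artinian algebra is compressed \cite{I,FLa}, and several theorems say that such algebras are good. Rossi and \c Sega \cite{RS} prove this for compressed Gorenstein rings of top socle degree $s\ne 3$. Henriques and \c Sega \cite{HS} prove it for general Gorenstein algebras with $s=3$. Kustin, \c Sega, and Vraciu \cite{KSV} prove it for compressed rings with $s$ odd, $5\le s$, and no socle in degree $s-1$. They leave Peeva's question open in three situations: $s$ is even, $s$ is three, or there is socle in degree $s-1$.

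The first of these situations begins with the algebras of Hilbert series $1+ez+rz^2$, the class in which Anick's example was found. If $r<e$, then a general such algebra is good, by work of Conca \cite{C} and of Avramov, Iyengar, and \c Sega \cite{AIS}. Rings defined by $e+1$ general quadrics in $e$ variables are also good \cite{D}.

In the present paper we show that irrationality occurs on Zariski open sets. The main result, Theorem~\ref{main}, states that if
$$e\le r\le 2e-4,$$
then every algebra in a non-empty open subset of the space of algebras with Hilbert series $1+ez+rz^2$ has a module with transcendental Poincar\'e series. These are the rings defined by $q$ general quadrics in $e$ variables, for $\binom{e-1}2+3\le q\le\binom e2$; the smallest is defined by six general quadrics in four variables. By the result quoted above, the bound $e\le r$ is sharp.

The theorem gives much more than one transcendental series. Over $\mathbb C$, a very general ring $R$ in this range is Koszul \cite{FL}. For this one ring, and for {\it every} finitely presented graded associative algebra $G$ generated in degree one, we obtain an $R$-module $M$ with
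$$P^R_M(z)=a(z)\HS_G(z^d)+b(z),$$
where $1\le d$, and $a\ne 0$ and $b$ are rational functions. Theorem~\ref{three} gives transcendental Poincar\'e series over general compressed algebras with Hilbert series $1+ez+rz^2+z^3$, for $12\le e$ and $e+2\le r\le 2e-4$. Thus the conclusion of \cite{KSV} fails for general rings in each of the three situations that are excluded there. Among the Hilbert functions $(1,e,r)$ of a given large length, about one half have $r<e$ and about one sixth have $e\le r\le 2e-4$. In this sense both rationality and transcendence are widespread among generic rings.

Our results concern Poincar\'e series of modules. We do not produce a generic ring whose residue field has an irrational series. We also do not decide what happens for $2e-4<r$, or for even $s$ with $4\le s$.

The starting point is the observation, which underlies the constructions in \cite{An,AG,J,Ro}, that a finitely presented algebra is a finitely presented module over a tensor product of two free algebras. Such a tensor product is Koszul dual to the ring $(*)$. A general ring need not contain a linear form of square zero, so it cannot be treated like $(*)$ directly. However, the equations $(x_1,x_2)^2=0$ deform to the minors of a $2\times 3$ matrix, and the hypothesis $r\le 2e-4$ ensures that such matrices persist over a general ring. Each of two such matrices carries a complex whose ranks grow very slowly. The hypothesis $e\le r$ ensures that the tensor product of these complexes has no unexpected linear syzygies. This last assertion consists of infinitely many conditions on the ring. The key step, Lemma~\ref{axes}, reduces them to finitely many.

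Section~\ref{prelim} explains how linear complexes yield Poincar\'e series. The slowly growing complexes are built in Section~\ref{family}, and their tensor product is studied in Section~\ref{criterion}. In Section~\ref{special} the resulting criterion is verified near certain degenerate rings. The main theorem is proved in Section~\ref{mainsec}, and top socle degree three is treated in Section~\ref{cubic}.

\section{Notation, conventions, and preliminary results.}\label{prelim}

Throughout, $\kk$ is an algebraically closed field of arbitrary characteristic. Unadorned tensor products are taken over $\kk$. The (graded) dual of a vector space $V$ is $V^*$, and $\HS_V(z)$ is the Hilbert series of a graded vector space $V$.

\begin{chunk}
Let $Q$ be a standard-graded polynomial ring over $\kk$ in $e$ variables, with $4\le e$. A property holds for a {\it general} point of an irreducible variety if it holds on a non-empty Zariski open subset.
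\end{chunk}

\begin{chunk}\label{param}
Fix $\epsilon\in\{0,1\}$ and a positive integer $c$, such that $r=c+\epsilon e$ is at most $\dim Q_2$. Let $\mathcal P_{\epsilon,c}$ be the vector space of tuples $p=(f,g_1,\dots,g_c)$ with $f\in Q_3^*$ and $g_i\in Q_2^*$, where $f=0$ if $\epsilon=0$. Define
$$\mu_p\colon Q_2\to (Q_1^*)^{\epsilon}\oplus\kk^c=\kk^r,\qquad \mu_p(q)=\big(f(q\cdot-),g_1(q),\dots,g_c(q)\big),$$
and let
$$R(p)=Q/(\ker\mu_p+\ker f+Q_{\ge4}).$$
For general $p$, the algebra $R(p)$ is compressed, with Hilbert series $1+ez+rz^2+\epsilon z^3$ and socle polynomial $cz^2+\epsilon z^3$. This is the usual parameterization of these algebras by inverse systems; see \cite{I,FLa}.
\end{chunk}

\begin{definition}\label{universal}
A {\it finitely presented algebra} is a quotient of a free associative $\kk$-algebra, on finitely many generators of degree one, by finitely many homogeneous relations of positive degree. For a commutative standard-graded $\kk$-algebra $R$ with maximal homogeneous ideal $\m$, let
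$$K_R=\mathbb Q\big(z,\ P^R_{\kk}(z),\ P^R_{R/\m^2}(z)\big).$$
We call $R$ {\it universal} if, for every finitely presented algebra $G$, there are a finitely generated graded $R$-module $M$, a positive integer $d$, and elements $a\neq0$ and $b$ of $K_R$, with
$$P^R_M(z)=a\HS_G(z^d)+b.$$
\end{definition}

\begin{observation}\label{transc}
A universal algebra has a finitely generated graded module whose Poincar\'e series is transcendental over $\mathbb Q(z)$.
\end{observation}

\begin{proof}
If $\HS_G$ is transcendental, then so is one of $P^R_M$, $P^R_{\kk}$, and $P^R_{R/\m^2}$. Such algebras $G$ are well known \cite{An}; here is one that works over every field. Let $A=\kk\langle a_1,a_2\rangle\otimes\kk\langle b_1,b_2\rangle$, and let $J$ be the span of $a_1-b_1$ and $a_2-b_2$. Form $G$ by adjoining generators $v$ and $w$ to $A$, subject to $vJ=Jw=0$, and to $tv=wt=0$ for each of the six generators $t$. Then
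$$G=A\ \oplus\ v(A/JA)\ \oplus\ (A/AJ)w\ \oplus\ v\big(A/(JA+AJ)\big)w.$$
In degree $j$, the spaces $A/JA$ and $A/AJ$ have bases indexed by the words of length $j$ in two letters, and $A/(JA+AJ)$ has a basis indexed by the cyclic words. Thus
$$\HS_G(z)=\frac1{(1-2z)^2}+\frac{2z}{1-2z}+z^2\sum_j\nu_jz^j,\quad\text{with}\quad \nu_j=\frac{2^j}j+O(2^{j/2}).$$
As $z$ increases to $1/2$, the last sum is asymptotic to $-\log(1-2z)$. An algebraic function has a Puiseux expansion at $1/2$, so this sum is not algebraic.
\end{proof}

\begin{chunk}
Let $R$ be a standard-graded $\kk$-algebra. A {\it linear complex} over $R$ is a complex $\mathbb F=R\otimes F$ of free modules, where $F=\bigoplus_{0\le a}F_a$, each $F_a$ is finite dimensional, and $\partial(F_a)\subseteq R_1\otimes F_{a-1}$. Set
$$\HH^0_m(\mathbb F)=\ker(F_m\to R_1\otimes F_{m-1}),\qquad
\HH^1_m(\mathbb F)=\frac{\ker(R_1\otimes F_m\to R_2\otimes F_{m-1})}{\partial(F_{m+1})}.$$
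We call $\mathbb F$ {\it tight} if both spaces are zero for all large $m$.

A {\it linear subcomplex} is a subcomplex $\mathbb D=R\otimes D$ with $D$ a graded subspace of $F$. It gives exact sequences
\begin{equation}\label{les}
0\to\HH^0_{m+1}(\mathbb D)\to\HH^0_{m+1}(\mathbb F)\to\HH^0_{m+1}(\mathbb F/\mathbb D)\to\HH^1_m(\mathbb D)\to\HH^1_m(\mathbb F).
\end{equation}
A {\it scalar chain map} is a homogeneous $\kk$-linear endomorphism of $F$, of any degree, that commutes with $\partial$. Its kernel defines a linear subcomplex.
\end{chunk}

The next calculation is a form of one due to L\"ofwall \cite{L} and Roos \cite{Ro}; see also \cite[Section~2]{AIS}.

\begin{lemma}\label{series}
If $R\otimes D$ is a tight linear complex over a standard-graded $\kk$-algebra $R$, then there are a finitely generated graded $R$-module $M$, and elements $a\ne0$ and $b$ of $K_R$, with $P^R_M(z)=a\HS_D(z)+b$.
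\end{lemma}

\begin{proof}
Let $\mathcal E=\Ext_R(\kk,\kk)$, and let $U$ be the subalgebra generated by $\mathcal E^1=R_1^*$. We use two standard facts. First, $U$ is the tensor algebra on $R_1^*$ modulo the ideal generated by $R_2^*\subseteq R_1^*\otimes R_1^*$; see \cite{L}. Second, $U$ is a Hopf subalgebra of $\mathcal E$, and so $\mathcal E$ is a free $U$-module \cite{MM}.

Let $M=M_0\oplus M_1$ be a finitely generated graded $R$-module. The connecting map in $\Ext_R(-,\kk)$ for $0\to M_1\to M\to M_0\to 0$ is the $\mathcal E$-linear map
$$\delta\colon\mathcal E\otimes M_1^*\to\mathcal E\otimes M_0^*$$
of degree one which is induced, up to sign, by the dual of $R_1\otimes M_0\to M_1$. Thus $\coker\delta=\mathcal E\otimes_UN$, where $N=\coker(U\otimes M_1^*\to U\otimes M_0^*)$. Count dimensions in the long exact sequence to obtain
\begin{equation}\label{formula}
zP^R_M(z)=(1+z)\frac{P^R_{\kk}(z)}{\HS_U(z)}\HS_N(z)-\HS_M(-z)P^R_{\kk}(z).
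\end{equation}
If $M=R/\m^2$, then $N=\kk$. Therefore $P^R_{\kk}/\HS_U$ belongs to $K_R$.

Choose $m$ so that $\HH^0_i(R\otimes D)=\HH^1_i(R\otimes D)=0$ for $m\le i$. Take $M_0=D_m$ and $M_1=(R_1\otimes D_m)/\partial(D_{m+1})$. Then $N_0^*=D_m$ and $N_1^*=D_{m+1}$. The presentations of $U$ and $N$ give
$$N_j^*=\ker(R_1\otimes N_{j-1}^*\to R_2\otimes N_{j-2}^*)\quad\text{for }2\le j.$$
By induction, $\partial$ identifies $D_{m+j}$ with $N_j^*$ for all $j$. Hence $z^m\HS_N(z)$ differs from $\HS_D(z)$ by a polynomial, and (\ref{formula}) completes the proof.
\end{proof}

\section{A family of linear complexes over a determinantal ring.}\label{family}

In this section we build complexes whose differential is constant over long stretches and whose ranks nonetheless double periodically. For the rest of the paper, let
$$L=2000e.$$

\begin{chunk}\label{B}
Let $B$ be the quotient of $\kk[s_1,s_2,u_1,u_2,u_3,u_4]$ by the $2\times2$ minors of
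\begin{equation}\label{matrix}
\begin{pmatrix}s_1&s_2+u_1&u_2\\u_3&s_1+u_4&s_2\end{pmatrix}.
\end{equation}
The six entries are linearly independent; so $B$ is a generic determinantal ring, which is Cohen--Macaulay of dimension four. The quotient
$$\bar B=B/(u_1,\dots,u_4)=\kk[s_1,s_2]/(s_1,s_2)^2$$
is Artinian. It follows that $u_1,\dots,u_4$ is a regular sequence on $B$.
\end{chunk}

\begin{chunk}\label{E}
For $\alpha\in\kk^2$, let $s_\alpha=\alpha_1s_1+\alpha_2s_2$. We define a linear complex $\mathbb E(\alpha)=\bar B\otimes E$. For $0\le a\le eL$, let $E_a=\kk^{e+\lfloor a/L\rfloor}$. For $1\le a\le eL$, let $\partial_a$ be multiplication by $s_\alpha$ if $L$ does not divide $a$, and let $\partial_a$ be
\begin{equation}\label{bidiag}
(\xi_0,\dots,\xi_n)\mapsto(s_1\xi_0+s_2\xi_1,\ \dots,\ s_1\xi_{n-1}+s_2\xi_n),\qquad n=\dim E_{a-1},
\end{equation}
if $L$ divides $a$. Identify $E_{eL}=\kk^{2e}$ with $E_0\oplus E_0$, and continue by setting
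$$E_{a+eL}=E_a\oplus E_a\quad\text{and}\quad\partial_{a+eL}=\partial_a\oplus\partial_a\qquad\text{for }1\le a.$$
This is a complex because $\bar B_2=0$. Each $\partial_a$ with $L\mid a$ and $0<a$ is a direct sum of maps (\ref{bidiag}) with $e\le n$. The two projections $E_{a+eL}\to E_a$ define scalar chain maps $\theta_1$ and $\theta_2$ of degree $-eL$.
\end{chunk}

We lift $\mathbb E(\alpha)$ to $B$ by means of the operators of Shamash \cite{S} and Eisenbud \cite{E}.

\begin{lemma}\label{lift}
There are linear complexes $\mathbb F(\alpha)=B\otimes F$, with $F$ independent of $\alpha$, and $16\times16$ matrices $A(\alpha)$ with entries in $B_1$, which have the following properties.
\begin{enumerate}[\rm(a)]
\item The entries of $A(\alpha)$ and of the differentials of $\mathbb F(\alpha)$ depend polynomially on $\alpha$.
\item The complex $\bar B\otimes_B\mathbb F(\alpha)$ has a finite filtration by linear subcomplexes, whose factors are copies of $\mathbb E(\alpha)$ shifted upward by at most four.
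\item There are scalar chain maps $\theta_1,\theta_2$ on $\mathbb F(\alpha)$ such that $(\theta_1,\theta_2)\colon F_{a+eL}\to F_a\oplus F_a$ is surjective for all $a$ and bijective for $4\le a$.
\item If $0\le a$ and $a\not\equiv0,1,2,3,4\pmod L$, then $F_a=F_{a-1}=\kk^{16}\otimes E_a$, and the $a^{\text{th}}$ differential of $\mathbb F(\alpha)$ is $A(\alpha)\otimes1$.
\item One has $A(\alpha)^2=0$. For each non-zero $\lambda\in\kk$, the matrix $A(\lambda\alpha)$ is conjugate to $\lambda A(\alpha)$ by a matrix over $\kk$. The image of $A(\alpha)$ over $\bar B$ is triangular, with diagonal entries $\pm s_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be a standard-graded algebra, and let $u\in C_1$ be a non-zerodivisor. Fix a linear section of $C_1\to(C/uC)_1$. Given a linear complex $(C/uC)\otimes V$, use this section to lift its differentials to matrices $\hat\partial_a$ over $C$. There are unique matrices $\tau_a$ of linear forms with $\hat\partial_{a-1}\hat\partial_a=u\tau_a$. They satisfy $\hat\partial_{a-2}\tau_a=\tau_{a-1}\hat\partial_a$, because $u$ is a non-zerodivisor. Therefore the spaces $V_a\oplus V_{a-1}$ and the matrices
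\begin{equation}\label{cone}
\begin{pmatrix}\hat\partial_a&u\\-\tau_a&-\hat\partial_{a-1}\end{pmatrix}
\end{equation}
form a linear complex over $C$. Modulo $u$, this is an extension of the original complex by its shift. A scalar chain map $\theta$ of the original complex commutes with $\hat\partial$ and with $\tau$; so $\theta\oplus\theta$ is a scalar chain map of the new complex.

Apply this construction four times, along the regular sequence of \ref{B}, to obtain $\mathbb F(\alpha)$ from $\mathbb E(\alpha)$. Then $F_a$ is the direct sum of $\binom4i$ copies of $E_{a-i}$, for $0\le i\le4$, and the $a^{\text{th}}$ differential depends only on the maps $\partial_a,\dots,\partial_{a-4}$ of $\mathbb E(\alpha)$. When it is applied to the doubly infinite complex of rank one with constant differential $s_\alpha$, the same construction yields a complex of rank $16$ with constant differential. Call this differential $A(\alpha)$.

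All assertions are now clear, except for the one about $A(\lambda\alpha)$. If a differential is multiplied by $\lambda$, then $\hat\partial$ and $\tau$ are multiplied by $\lambda$ and $\lambda^2$, respectively. The effect on (\ref{cone}) is to multiply it by $\lambda$ and conjugate it by $\left(\begin{smallmatrix}1&0\\0&\lambda\end{smallmatrix}\right)$. The construction is compatible with conjugation by matrices over $\kk$, so this observation may be applied four times.
\end{proof}

\section{A criterion for universality.}\label{criterion}

The rings of this section are not assumed to be general or compressed.

\begin{data}\label{data}
Let $R$ be a standard-graded $\kk$-algebra with $R_1=Q_1$. Let $\phi$ and $\phi'$ be $2\times 3$ matrices of linear forms whose $2\times2$ minors are zero in $R$, and let $\alpha,\alpha'\in\kk^2$. Sending (\ref{matrix}) to $\phi$, or to $\phi'$, defines two homomorphisms $B\to R$. Let
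$$\mathbb T=\big(R\otimes_{\phi}\mathbb F(\alpha)\big)\otimes_R\big(R\otimes_{\phi'}\mathbb F(\alpha')\big).$$
Thus $\mathbb T=R\otimes T$ is a linear complex with $T_m=\bigoplus_{a+b=m}T_{a,b}$, where $T_{a,b}=F_a\otimes F_b$. On $T_{a,b}$ the differential is $\partial+(-1)^a\partial'$, where $\partial$ lowers $a$ and $\partial'$ lowers $b$.

Let $A=\phi(A(\alpha))\otimes1$ and $A'=1\otimes\phi'(A(\alpha'))$. These $256\times256$ matrices commute and have square zero. Hence there is a complex
$$\mathbb L(\alpha,\alpha'):\qquad 0\to\kk^{256}\xrightarrow{\ A+A'\ }R_1^{256}\xrightarrow{\ A-A'\ }R_2^{256}.$$
We consider the following conditions.
\begin{enumerate}[\rm(C1)]
\item For $L\le a$ and $L\le b$, the map $(\partial,\partial')\colon T_{a+1,b}\oplus T_{a,b+1}\to R_1\otimes T_{a,b}$ is injective.
\item For $L\le a$ and $2L\le b$, the following part of $\mathbb T$ is exact:
$$0\to\bigoplus_{i=2}^{L-1}T_{a+i,b-i+1}\to\bigoplus_{i=1}^{L-1}R_1\otimes T_{a+i,b-i}\to\bigoplus_{i=1}^{L}R_2\otimes T_{a+i-1,b-i}.$$
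\item The complex $\mathbb L(\lambda\alpha,\alpha')$ is exact for every non-zero $\lambda\in\kk$.
\end{enumerate}
\end{data}

Condition (C2) says that short cycles are boundaries. Condition (C3) allows us to cut a long cycle into short ones.

\begin{lemma}\label{cut}
Adopt Data~{\rm\ref{data}}, assume {\rm(C3)}, and let $\rho=256e$. If $\zeta_{-\rho},\dots,\zeta_\rho$ are elements of $R_1^{256}$ with $A\zeta_{i+1}=A'\zeta_i$ for $-\rho\le i<\rho$, then $\zeta_0\in A\kk^{256}+A'\kk^{256}$.
\end{lemma}

\begin{proof}
Let $Z_0=R_1^{256}$ and $Z_{j+1}=\{\zeta\in Z_0\mid A'\zeta\in AZ_j\}$. This chain of subspaces is descending, and it is constant as soon as two consecutive terms agree. Since $\dim Z_0=\rho$, we have $Z_\rho=Z_{\rho+1}$. The element $\zeta_0$ lies in $Z_\rho$, so it can be continued indefinitely to the right as a solution of the recurrence. The same argument applies to the left. We may therefore assume that $\zeta_i$ is defined, and that the recurrence holds, for all $i\in\mathbb Z$.

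Let $\Lambda=\kk[\lambda,\lambda^{-1}]$. By (C3) and Lemma~\ref{lift}.(e), the complex
$$0\to\Lambda^{256}\xrightarrow{\ \lambda A+A'\ }\Lambda\otimes R_1^{256}\xrightarrow{\ \lambda A-A'\ }\Lambda\otimes R_2^{256}$$
is exact modulo every maximal ideal of $\Lambda$. Hence it is exact, and the last map has a projective cokernel. It therefore remains exact when it is tensored with the module of all doubly infinite sequences in $\kk$, on which $\lambda$ acts as the shift. It follows that $\zeta_i=A\eta_{i+1}+A'\eta_i$ for some $\eta_i\in\kk^{256}$.
\end{proof}

Let $\mathbb T'$ be the linear subcomplex of $\mathbb T$ given by the $T_{a,b}$ with $a<2L$, and let $\mathbb T''$ be the one given by the $T_{a,b}$ with $b<2L$. Their intersection is zero in large degrees.

\begin{lemma}\label{axes}
Adopt Data~{\rm\ref{data}} and assume {\rm(C1)}, {\rm(C2)}, and {\rm(C3)}. Then, for all large $m$, one has $\HH^0_m(\mathbb T)=0$, and the natural map
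\begin{equation}\label{axesmap}
\HH^1_m(\mathbb T')\oplus\HH^1_m(\mathbb T'')\to\HH^1_m(\mathbb T)
\end{equation}
is an isomorphism.
\end{lemma}

\begin{proof}
Condition (C1) shows that $\HH^0_m(\mathbb T/(\mathbb T'+\mathbb T''))=0$ for $4L<m$. It also shows that the maps $F_a\to R_1\otimes F_{a-1}$ given by $\partial$ and by $\partial'$ are injective for $L<a$. In a non-zero element of $\HH^0_m(\mathbb T')$, the non-zero component with the largest $a$ is killed by $\partial'$. This is impossible for large $m$. The same reasoning applies to $\mathbb T''$. Now (\ref{les}) shows that, for large $m$, the space $\HH^0_m(\mathbb T)$ is zero and (\ref{axesmap}) is injective.

To prove surjectivity, let $4L<m$, and let $\zeta=\sum_a\zeta_a$ be a cycle with $\zeta_a\in R_1\otimes T_{a,m-a}$. Call $a$ {\it steady} if none of $a$, $a+1$, $m-a$, and $m-a+1$ is congruent to $0$, $1$, $2$, $3$, or $4$ modulo $L$. The residues that are not steady form two runs of length six. Since $2\rho+1\le(L-12)/2$, there is a residue class modulo $L$ such that all integers within distance $\rho$ of the class are steady. Call the members $a$ of this class with $L\le a\le m-L$ the {\it cut points}.

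Let $a$ be a cut point. By Lemma~\ref{lift}.(d), within distance $\rho$ of $a$ the maps $\partial$ and $\partial'$ are direct sums of copies of $A$ and $A'$. After the signs of some of the $\zeta_i$ are changed, Lemma~\ref{cut} applies to each summand. It gives
$$\zeta_a\in\partial(T_{a+1,m-a})+\partial'(T_{a,m-a+1}).$$
We may therefore make $\zeta_a$ equal to zero by subtracting a boundary which affects only $\zeta_{a-1}$, $\zeta_a$, and $\zeta_{a+1}$. Do this at every cut point.

Each component of the cycle condition involves only two adjacent $\zeta_i$. Hence the part of $\zeta$ between two consecutive cut points is now a cycle. By (C2), it is a boundary. The part before the first cut point is a cycle of $\mathbb T'$, and the part after the last cut point is a cycle of $\mathbb T''$.
\end{proof}

\begin{proposition}\label{crit}
Adopt Data~{\rm\ref{data}}. If {\rm(C1)}, {\rm(C2)}, and {\rm(C3)} hold, then $R$ is universal.
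\end{proposition}

\begin{proof}
Let $G$ be a finitely presented algebra. After adding redundant generators, write $G=\Gamma/(h_1,\dots,h_l)$, where $\Gamma=\kk\langle t_1,\dots,t_g\rangle$ and $g=2^j$ with $1\le j$. Let $d=jeL$, and let $\vartheta_1,\dots,\vartheta_g$ be the words of length $j$ in $\theta_1$ and $\theta_2$. By Lemma~\ref{lift}.(c), the map
\begin{equation}\label{words}
(\vartheta_1,\dots,\vartheta_g)\colon F_{a+d}\to F_a^g
\end{equation}
is surjective for all $a$ and bijective for large $a$.

Let $t_i$ act on $F^*$, with degree $d$, by the transpose of $\vartheta_i$. The transpose of (\ref{words}) is injective, and this means that $F^*$ is a free $\Gamma$-module. Its rank is finite because (\ref{words}) is eventually bijective. Thus $\HS_F(z)=\kappa(z)\HS_\Gamma(z^d)$ for a non-zero polynomial $\kappa$. The algebra $\Gamma^{\rm op}$ is also free on the $t_i$, and the same rule makes $F^*$ a free $\Gamma^{\rm op}$-module. Consequently $T^*=F^*\otimes F^*$ is a free left module over $\Omega=\Gamma\otimes\Gamma^{\rm op}$.

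The bimodule $G$ is a cyclic right $\Omega$-module, with the finitely many relations $t_i\otimes1-1\otimes t_i$ and $h_i\otimes1$. Define
$$D=(G\otimes_\Omega T^*)^*\subseteq T.$$
Since $T^*$ is free,
$$\HS_D(z)=\kappa(z)^2\HS_G(z^d).$$
The maps $\vartheta_i\otimes1$ and $1\otimes\vartheta_i$ are scalar chain maps of $\mathbb T$, because $d$ is even. So $D$ is the common kernel of finitely many scalar chain maps, one for each relation. Among them are the maps
$$\delta_i=\vartheta_i\otimes1-1\otimes\vartheta_i.$$
Thus $\mathbb D=R\otimes D$ is a linear subcomplex of $\mathbb T$, and $\mathbb T/\mathbb D$ is a linear subcomplex of a finite direct sum of shifts of $\mathbb T$. By Lemma~\ref{axes}, both $\HH^0_m(\mathbb D)$ and $\HH^0_m(\mathbb T/\mathbb D)$ vanish for large $m$. By (\ref{les}), the space $\HH^1_m(\mathbb D)$ therefore embeds in the kernel of
\begin{equation}\label{delta}
(\delta_1,\dots,\delta_g)\colon\HH^1_m(\mathbb T)\to\HH^1_{m-d}(\mathbb T)^g
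\end{equation}
for large $m$.

Since $2L<d$, the map $1\otimes\vartheta_i$ is zero on $\mathbb T''$. Hence the restriction of $(\delta_1,\dots,\delta_g)$ to $\mathbb T''$ is induced by (\ref{words}), and it is an isomorphism from $\mathbb T''$ to $(\mathbb T'')^g$ in all large degrees. The same is true for $\mathbb T'$. It follows from Lemma~\ref{axes} that (\ref{delta}) is bijective for large $m$. We conclude that $\mathbb D$ is tight, and Lemma~\ref{series} finishes the proof.
\end{proof}

\section{Rings with two planes of square zero.}\label{special}

Let $x_1,x_2,y_1,y_2$ be four of the variables of $Q$. Let $X$ be the span of $x_1$ and $x_2$, and let $Y$ be the span of $y_1$ and $y_2$. Set
$$\phi_0=\begin{pmatrix}x_1&x_2&0\\0&x_1&x_2\end{pmatrix},\qquad
\phi_0'=\begin{pmatrix}y_1&y_2&0\\0&y_1&y_2\end{pmatrix},\qquad S=Q/(X^2+Y^2).$$
The ring $S$ is defined by the minors of $\phi_0$ and $\phi_0'$, and the two corresponding maps $B\to S$ factor through $\bar B$. Call $x+y$ {\it mixed} if $x\in X$ and $y\in Y$ are both non-zero. In this case, the linear forms that annihilate $x+y$ in $S$ are the multiples of $x-y$.

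\begin{definition}\label{adm}
A linear map $\mu\colon S_2\to\kk^r$ is {\it admissible} if
\begin{enumerate}[\rm({A}1)]
\item $\mu$ is injective on $XY+x_1S_1$ and on $XY+y_1S_1$,
\item $\mu$ is injective on $y_1X+xS_1$ for every non-zero $x\in X$, and
\item the mixed elements $v$ for which $\mu$ is not injective on $vS_1$ form a subset of $X\oplus Y$ of dimension at most two.
\end{enumerate}
\end{definition}

\begin{observation}\label{count}
Let $\mathcal M$ be a vector space of linear maps $S_2\to\kk^r$. Suppose that the condition $\mu(q)=0$ has codimension at least $4$ in $\mathcal M$ for each non-zero $q\in XY$, and codimension at least $e$ for each $q\in(X+Y)S_1$ outside $XY$. Then a general element of $\mathcal M$ is admissible.
\end{observation}

\begin{proof}
The projective space of $XY$ has dimension three, so a general $\mu$ is injective on $XY$. It remains to consider the $q$ outside $XY$. The spaces in (A1) have dimension $e$. Those in (A2) have dimension $e-1$ and are parameterized by $\mathbb P^1$. In both cases the forms $q$ vary, up to scalars, in a family of dimension at most $e-1$. A general $\mu$ therefore kills none of them. In (A3), the pairs $(v,q)$ with $0\ne q\in vS_1$ vary, up to scalars, in a family of dimension $3+(e-2)$. For general $\mu$, the pairs with $\mu(q)=0$ form a family of dimension at most one.
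\end{proof}

We need the following elementary fact about pencils.

\begin{observation}\label{pencil}
Let $\sigma_1,\sigma_2\colon V\to V'$ be linear maps such that every non-trivial linear combination of them is injective. If $\dim V\le n$, and $\xi_0,\dots,\xi_n\in V$ satisfy $\sigma_1\xi_{i-1}+\sigma_2\xi_i=0$ for $1\le i\le n$, then all of the $\xi_i$ are zero.
\end{observation}

\begin{proof}
Otherwise $\xi_0\ne0$. For some $j$ with $1\le j\le n$, the vector $\xi_j$ lies in the span $V_0$ of $\xi_0,\dots,\xi_{j-1}$. Then $\sigma_1V_0\subseteq\sigma_2V_0$. An eigenvector of $\sigma_2^{-1}\sigma_1$ on $V_0$ contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{window}
Let $\mu$ be admissible, and let $R=S/(\ker\mu)$. Then {\rm(C1)} and {\rm(C2)} hold for $\phi=\phi_0$, $\phi'=\phi_0'$, and $\alpha=\alpha'=(1,0)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lift}.(b), the double complex $\mathbb T$ has a finite filtration whose factors are copies of
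$$(R\otimes_{\phi_0}\mathbb E(\alpha))\otimes_R(R\otimes_{\phi_0'}\mathbb E(\alpha')),$$
shifted by at most four in each direction. Injectivity and exactness pass from the factors to the whole. It therefore suffices to prove the assertions with $E_a\otimes E_b$ in place of $T_{a,b}$, for $0\le a,b$ in (C1), and for $0\le a$ and $L\le b$ in (C2). The maps
\begin{equation}\label{inj}
\partial\colon E_{a+1}\to X\otimes E_a\quad\text{and}\quad\partial'\colon E_{b+1}\to Y\otimes E_b
\end{equation}
are injective, and $X\cap Y=0$. This proves (C1), and it proves that the first map in (C2) is injective.

Let $\zeta_i\in R_1\otimes E_{a+i}\otimes E_{b-i}$, for $1\le i\le L-1$, be the components of a cycle. Set $\zeta_0=\zeta_L=0$. The cycle condition is
\begin{equation}\label{links}
\partial_{a+i}(\zeta_i)=\pm\,\partial'_{b-i+1}(\zeta_{i-1})\qquad\text{for }1\le i\le L.
\end{equation}
Call $\zeta_i$ {\it clean} if its entries lie in $X+Y$. The equation (\ref{links}) of index $i$ gives three implications.
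\begin{enumerate}[\rm(i)]
\item If $\partial_{a+i}=x_1$ and $\zeta_{i-1}$ is clean, then $\zeta_i$ is clean.
\item If $\partial'_{b-i+1}=y_1$ and $\zeta_i$ is clean, then $\zeta_{i-1}$ is clean.
\item If $L\mid a+i$, $\partial'_{b-i+1}=y_1$, and $\zeta_{i-1}$ is clean, then $\zeta_i$ is clean.
\end{enumerate}
In (i), each entry $\ell$ of $\zeta_i$ satisfies $x_1\ell\in XY$ in $R$. By (A1), this also holds in $S$; so $\ell\in X+Y$. The proof of (ii) is symmetric. In (iii), the description (\ref{bidiag}) groups the entries of $\zeta_i$ into strings $\xi_0,\dots,\xi_n$, with $e\le n$ and
$$x_1\xi_{l-1}+x_2\xi_l\in y_1X\qquad\text{for }1\le l\le n.$$
By (A2), every non-zero element of $X$ induces an injection
$$R_1/(X+\kk y_1)\to R_2/y_1X.$$
Observation~\ref{pencil} shows that each $\xi_l$ lies in $X+\kk y_1$. This proves (iii).

There is exactly one $j$ with $1\le j\le L$ and $L\mid a+j$. By (i), the elements $\zeta_0,\dots,\zeta_{j-1}$ are clean. If $\partial'_{b-j+1}=y_1$, then (iii) and (i) show that the remaining $\zeta_i$ are clean. Otherwise $\partial'_{b-i+1}=y_1$ for all $i\ne j$, and (ii) shows that $\zeta_L,\dots,\zeta_j$ are clean.

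Now write $\zeta_i=\zeta_i^X+\zeta_i^Y$, with entries in $X$ and in $Y$. By (A1), we may identify $XY\subseteq R_2$ with $X\otimes Y$. Equation (\ref{links}) becomes $\partial(\zeta_i^Y)=\pm\partial'(\zeta_{i-1}^X)$. The two sides lie in
$$\big(\im\partial\otimes(Y\otimes E_{b-i})\big)\cap\big((X\otimes E_{a+i-1})\otimes\im\partial'\big)=\im\partial\otimes\im\partial'.$$
The maps (\ref{inj}) are injective. Hence there is an element $\eta_i$ of $E_{a+i}\otimes E_{b-i+1}$ whose boundary is $\zeta_{i-1}^X+\zeta_i^Y$. Moreover, $\eta_1=\eta_L=0$ because $\zeta_0=\zeta_L=0$. The given cycle is the boundary of $\eta_2+\dots+\eta_{L-1}$.
\end{proof}

Let $\mathcal Z$ be the affine algebraic set of triples $(\phi,\phi',\mu)$, where $\phi$ and $\phi'$ are $2\times3$ matrices with entries in $Q_1$, and $\mu\colon Q_2\to\kk^r$ is a linear map that kills their $2\times2$ minors.

\begin{proposition}\label{open}
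Let $\mu_0$ be admissible. Then $(\phi_0,\phi_0',\mu_0)$ has an open neighborhood $\mathcal U$ in $\mathcal Z$ with the following property. If $(\phi,\phi',\mu)\in\mathcal U$, then every graded quotient $R$ of $Q$ with $R_1=Q_1$ and $R_2=Q_2/\ker\mu$ is universal.
\end{proposition}

\begin{proof}
The conditions of Data~\ref{data} do not change if $R_2$ is replaced by $\kk^r$ and multiplication is replaced by $\mu$. The maps in question then become matrices of fixed size, whose entries are regular functions of $(\xi,\alpha,\alpha')\in\mathcal Z\times\kk^4$. For such matrices, injectivity of a map and exactness of a complex $0\to V\to V'\to V''$ are open conditions. Let $\xi_0=(\phi_0,\phi_0',\mu_0)$.

By Lemma~\ref{lift}.(c), increasing $a$ or $b$ by $eL$ replaces the map in (C1), or the complex in (C2), by the direct sum of two copies of itself. So (C1) and (C2) amount to finitely many open conditions. They define an open subset $\mathcal V$ of $\mathcal Z\times\kk^4$. The image $\mathcal U_1$ of $\mathcal V$ in $\mathcal Z$ is open, and it contains $\xi_0$ by Lemma~\ref{window}.

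Let $\Sigma\subseteq\mathcal Z\times\kk^4$ be the closed set on which $\mathbb L(\alpha,\alpha')$ is not exact. By Lemma~\ref{lift}.(e), each fiber $\Sigma_\xi\subseteq\kk^4$ is a cone. Apply semicontinuity of fiber dimension to the corresponding closed subset of $\mathcal Z\times\mathbb P^3$ to see that
$$\mathcal U_2=\{\xi\in\mathcal Z\mid\dim\Sigma_\xi\le2\}$$
is open. At $\xi_0$, the last assertion of Lemma~\ref{lift}.(e) gives a filtration of $\mathbb L(\alpha,\alpha')$ whose factors are, up to sign,
$$0\to\kk\xrightarrow{\ x\pm y\ }Q_1\xrightarrow{\ \mu_0((x\mp y)\cdot-)\ }\kk^r,$$
where $x=\alpha_1x_1+\alpha_2x_2$ and $y=\alpha_1'y_1+\alpha_2'y_2$. Such a factor is exact if $x\mp y$ is mixed and $\mu_0$ is injective on $(x\mp y)S_1$. The elements that are not mixed form the two-dimensional set $X\cup Y$. Hence (A3) gives $\xi_0\in\mathcal U_2$.

Let $\mathcal U=\mathcal U_1\cap\mathcal U_2$, and let $\xi\in\mathcal U$. The pairs $(\alpha,\alpha')$ which satisfy (C1) and (C2) form a non-empty open subset of $\kk^4$. The pairs which fail (C3) form the image of $(\kk\setminus\{0\})\times\Sigma_\xi$ under a morphism, and this image has dimension at most three. Thus some pair satisfies all three conditions. Apply Proposition~\ref{crit}.
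\end{proof}

\section{Proof of the main result.}\label{mainsec}

It remains to show that a general compressed algebra arises from a point of $\mathcal U$. We treat the two values of $\epsilon$ in \ref{param} together.

\begin{chunk}
Given $2\times3$ matrices $\phi$ and $\phi'$ with entries in $Q_1$, let $J$ be the ideal generated by their six $2\times2$ minors. The rows of each matrix give two linear syzygies on its minors. So $\dim J_3\le6e-4$ for general matrices, and therefore for all matrices. The pairs with $\dim J_2=6$ and $\dim J_3=6e-4$ thus form an open subset $\Psi$ of $\kk^{12e}$. This subset contains $(\phi_0,\phi_0')$. Let
$$\mathcal Y=\{(\phi,\phi',p)\in\Psi\times\mathcal P_{\epsilon,c}\mid\mu_p(J_2)=0\}.$$
The condition on $p$ says that $f(J_3)=0$ and that $g_i(J_2)=0$ for all $i$. Hence $\mathcal Y$ is a vector bundle over $\Psi$. In particular, $\mathcal Y$ is irreducible, and
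\begin{equation}\label{dimY}
\dim\mathcal Y=\dim\mathcal P_{\epsilon,c}+12e-6c-\epsilon(6e-4)=\dim\mathcal P_{\epsilon,c}+12e-2(3r-2\epsilon).
\end{equation}
\end{chunk}

\begin{lemma}\label{dominant}
Assume that $\mathcal Y$ contains
\begin{enumerate}[\rm(a)]
\item a point $(\phi_0,\phi_0',p)$ with $\mu_p$ admissible, and
\item a point $(\phi,\phi',p)$ with $\phi=\left(\begin{smallmatrix}t_1&t_2&0\\0&t_3&t_4\end{smallmatrix}\right)$ and
$$3r-2\epsilon\le\dim\mu_p(W_1Q_1)+\dim\mu_p(W_2Q_1)+\dim\mu_p(W_3Q_1),$$
where $W_1=\kk t_1+\kk t_2$, $W_2=\kk t_1+\kk t_4$, and $W_3=\kk t_3+\kk t_4$.
\end{enumerate}
Then $R(p)$ is universal for general $p\in\mathcal P_{\epsilon,c}$.
\end{lemma}

\begin{proof}
For fixed $p$, let $\Delta_p\colon Q_1^6\to(\kk^r)^3$ send a matrix to the values of $\mu_p$ on its three minors. At the matrix $\phi$ of (b), the differential of $\Delta_p$ sends $\left(\begin{smallmatrix}a_1&a_2&a_3\\b_1&b_2&b_3\end{smallmatrix}\right)$ to the values of $\mu_p$ on
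$$t_1b_2-t_2b_1+t_3a_1,\qquad t_1b_3+t_4a_1,\qquad t_4a_2-t_3a_3+t_2b_3.$$
The entries $b_1,b_2$ occur only in the first expression, and $a_2,a_3$ occur only in the third. So the rank of the differential is at least the sum in (b).

The condition that $d\Delta_p$ have rank at least $3r-2\epsilon$ at $\phi$ therefore defines a non-empty open subset of $\mathcal Y$. By symmetry, so does the same condition at $\phi'$. At a point of both subsets, the tangent space to the fiber of $\mathcal Y\to\mathcal P_{\epsilon,c}$ has dimension at most $12e-2(3r-2\epsilon)$. In view of (\ref{dimY}), the map $\mathcal Y\to\mathcal P_{\epsilon,c}$ is dominant.

Apply Proposition~\ref{open} to the point in (a). The points of $\mathcal Y$ with $(\phi,\phi',\mu_p)\in\mathcal U$ form a non-empty open set. Its image in $\mathcal P_{\epsilon,c}$ is dense and constructible, and hence contains a non-empty open set.
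\end{proof}

\begin{theorem}\label{main}
Let $\kk$ be an algebraically closed field, and let $e$ and $r$ be integers with $e\le r\le 2e-4$. There is a non-empty open subset of the Grassmannian of subspaces $V$ of codimension $r$ in $Q_2$ on which the ring $R=Q/(V)$ has the following properties.
\begin{enumerate}[\rm(a)]
\item The ring $R$ is compressed, with Hilbert series $1+ez+rz^2$ and socle polynomial $rz^2$.
\item The ring $R$ is universal. In particular, some finitely generated graded $R$-module has a transcendental Poincar\'e series.
\item If $R$ is Koszul, then for every finitely presented algebra $G$ there are a finitely generated graded $R$-module $M$, a positive integer $d$, and rational functions $a(z)\ne0$ and $b(z)$, with
$$P^R_M(z)=a(z)\HS_G(z^d)+b(z).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\epsilon=0$ and $c=r$. The fiber of $\mathcal Y$ over $(\phi_0,\phi_0')$ is the space of all linear maps $\mu\colon S_2\to\kk^r$. Every non-zero $q\in S_2$ imposes $r$ conditions on $\mu$, and $4\le e\le r$. By Observation~\ref{count}, a general $\mu$ is admissible.

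For $\phi=\phi_0$, each of the spaces $W_i$ of Lemma~\ref{dominant} is equal to $X$. Since $r\le 2e-4=\dim XS_1$, a general $\mu$ satisfies $\mu(XS_1)=\kk^r$. Both hypotheses of Lemma~\ref{dominant} hold; so $R(p)$ is universal for general $p\in\mathcal P_{0,r}$.

For a map $\mu$ as in the previous paragraph, the ring $C=S/(\ker\mu)$ has $C_2=XC_1$, and therefore $C_3=X^2C_1=0$. It follows that a general subspace $V$ of codimension $r$ generates $Q_3$. Thus $R(p)=Q/(\ker\mu_p)$ for general $p$. Assertions (a) and (b) now follow from \ref{param} and Observation~\ref{transc}.

Finally, $P^R_{R/\m^2}(z)=1+rzP^R_{\kk}(z)$. If $R$ is Koszul, then $P^R_{\kk}(z)=1/(1-ez+rz^2)$. In this case $K_R=\mathbb Q(z)$, and (c) follows from (b).
\end{proof}

Fr\"oberg and L\"ofwall \cite{FL} show that a very general space of complex quadrics of codimension $r\le e^2/4$ defines a Koszul algebra. Since $2e-4\le e^2/4$, assertion (c) applies to a very general complex algebra throughout the range of the theorem.

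\begin{corollary}\label{threshold}
Assume that the characteristic of $\kk$ is not two and that $1\le r\le2e-4$. Let $R$ be a general standard-graded algebra with Hilbert series $1+ez+rz^2$. The following statements are equivalent{\rm:}
\begin{enumerate}[\rm(a)]
\item $r<e$,
\item $R$ is good, and
\item every finitely generated $R$-module has an algebraic Poincar\'e series.
\end{enumerate}
\end{corollary}

\begin{proof}
If $r<e$, then $R$ has a non-zero linear form $x$ with $x^2=0$ and $x\m=\m^2$, by \cite[Thm.~10]{C}. Over such a ring, $(1-ez+rz^2)P^R_M(z)$ is a polynomial for every finitely generated $M$, by \cite[Thm.~1.1]{AIS}. Thus (a) implies (b). It is clear that (b) implies (c), and Theorem~\ref{main} shows that (c) implies (a).
\end{proof}

\section{Algebras of top socle degree three.}\label{cubic}

A general compressed algebra with socle polynomial $z^3$ is good \cite{HS}. In large embedding dimension, two additional socle elements of degree two already make a general algebra universal.

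\begin{theorem}\label{three}
Let $\kk$ be an algebraically closed field, and let $12\le e$ and $2\le c\le e-4$. A general compressed algebra with embedding dimension $e$ and socle polynomial $cz^2+z^3$ is universal. In particular, it has a finitely generated graded module with transcendental Poincar\'e series.
\end{theorem}

\begin{proof}
We verify the hypotheses of Lemma~\ref{dominant} with $\epsilon=1$ and $r=e+c$.

\smallskip\noindent(a) The fiber of $\mathcal Y$ over $(\phi_0,\phi_0')$ is $S_3^*\times(S_2^*)^c$. For non-zero $q\in S_2$, the condition $\mu_p(q)=0$ has codimension $c+\dim qS_1$. If $q\in XY$, then $\dim qS_1=e-4$, which is at least four.

Suppose that $q\in(X+Y)S_1$ is not in $XY$. Write $q=q_0+\sum v_iw_i$, where the $w_i$ are the variables other than $x_1,x_2,y_1,y_2$, the form $q_0$ lies in $XY$, and the $v_i\in X+Y$ are not all zero. Let $\ell\in S_1$ satisfy $q\ell=0$. The terms of $q\ell$ of degree two in the $w_i$ show that $\ell\in X+Y$. The terms of degree one then show that $v_i\ell=0$ for all $i$. A non-zero $v_i$ is annihilated by at most two independent linear forms. Hence $e-2\le\dim qS_1$, and the codimension is at least $e$. By Observation~\ref{count}, a general $\mu_p$ in this fiber is admissible.

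\smallskip\noindent(b) Let $t_1,t_2,t_3,t_4,y_1,y_2$ be six distinct variables. Let $\phi$ be as in Lemma~\ref{dominant}.(b), and let $\phi'=\phi_0'$. The minors of these matrices define the ring
$$C=Q/(t_1t_3,\ t_1t_4,\ t_2t_4,\ y_1^2,\ y_1y_2,\ y_2^2).$$
A count of monomials shows that $(\phi,\phi')\in\Psi$, and that $\dim W_iC_1=2e-4$ for each $i$. The linear forms that annihilate $W_1$, $W_2$, and $W_3$ in $C$ form the spaces $\kk t_4$, $0$, and $\kk t_1$, respectively.

Let $W$ be one of the $W_i$. We claim that, for general $f\in C_3^*$, every $\ell\in C_1$ with $f(\ell WC_1)=0$ satisfies $\ell W=0$. The ring $C$ is a polynomial ring in $e-6$ variables over the subring generated by the six chosen variables. If $\ell$ involves one of these $e-6$ variables, then $\ell$ is a non-zerodivisor and imposes $2e-4$ conditions on $f$. Up to scalars, such forms vary in a family of dimension $e-1$, which is less than $2e-4$. The other forms $\ell$ vary in $\mathbb P^5$, and those with $\ell W\ne0$ impose at least $e-6$ conditions on $f$. Since $5<e-6$, the claim follows.

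For general $f$, the three maps $W_iC_1\to C_1^*$ induced by $f$ therefore have ranks $e-1$, $e$, and $e-1$. Their kernels have dimension at least $e-4$, which is at least $c$. So general $g_1,\dots,g_c\in C_2^*$ are linearly independent on each kernel. For the resulting point $p$, the spaces $\mu_p(W_iQ_1)$ have dimensions $r-1$, $r$, and $r-1$. Their sum is $3r-2$, as required.
\end{proof}

\end{document}
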